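\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\def\add{\operatorname{add}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}
\def\m{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Thm}{Theorem}

\title[Derived equivalence in semidihedral and quaternion type]{Derived equivalence classification for algebras of semidihedral and quaternion type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We decide which values of the scalars in Holm's normal forms for algebras of semidihedral and quaternion type give equivalent derived categories. This completes the derived equivalence classification of these algebras. In characteristic two the answer involves continuous invariants.
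\end{abstract}

\section*{Introduction}

Algebras of dihedral, semidihedral and quaternion type were introduced by Erdmann \cite{er} in her work on tame blocks of finite groups. They are symmetric, have at most three simple modules, and are listed in \cite{er} by quivers and relations. Holm \cite{ho} reduced the list, up to derived equivalence, to a few normal forms. Several of these contain scalars, and it was left open when different scalars give derived equivalent algebras. This question is known as the \emph{scalar problem}.

For dihedral type the problem is solved, see \cite{ka,hz,ta}. For the other two types there are partial answers. K\"ulshammer ideals separate some of the algebras, under parity conditions on the integer parameters \cite{hz,z}. Further pairs are separated by Hochschild cohomology \cite{gz,ta}. The results of \cite{zz,ta} even hold for stable equivalences of Morita type. As far as we know, a complete answer was not known for the local families or for the families with two simple modules.

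In this paper we solve the scalar problem. The algebras are recalled in Section \ref{relsec}. The ground field is algebraically closed of characteristic $p\geq 0$. Let $\Sigma$ be the group of order six generated by the maps $x\mapsto 1/x$ and $x\mapsto x/(x-1)$. We put
$$N=\frac{4ks-3k-3s}{\gcd(k,s)},\qquad M=\frac{3ks-2k-2s}{\gcd(k,s)}.$$

\begin{Thm}
In each of the following families, the data given form a complete invariant for derived equivalence.
\begin{enumerate}
\item For $SD(2B)_i^{k,s}(c)$, where $i\in\{1,2\}$ and $c\in\{0,1\}$: the index $i$, the set $\{k,s\}$ and, if $p=2$, the scalar $c$.
\item For $Q(2B)_1^{k,s}(a,c)$ with $(k,s)\neq(1,3)$: the set $\{k,s\}$ if $p\neq 2$, or if $k=1$ and $s$ is even; otherwise $\{k,s\}$ together with $c^N/a^M$.
\item For the local algebras $SD(1A)^k(c,d)$, $p=2$: the integer $k$, and $(c,d)$ up to $(c,d)\mapsto(c/\lambda,\nu^2d/\lambda^3)$, where $\lambda^3=(\lambda\nu)^k\neq 0$.
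\item For the local algebras $Q(1A)^k(c,d)$, $p=2$: the integer $k$, and the unordered pair $c,d$ up to $(c,d)\mapsto(c/\lambda,d/\nu)$, where $\lambda^3=\nu^3=(\lambda\nu)^k\neq 0$.
\item For $Q(2B)_1^{1,3}(a,c)$: the orbit $\Sigma a$ and, if $p=2$, whether $c=0$. For $Q(3A)_1^{2,2}(d)$: the orbit $\Sigma d$.
\end{enumerate}
\end{Thm}

The remaining normal forms of semidihedral and quaternion type contain no scalars, and are separated in \cite{ho,zz}.

We use the method by which Buan and Vatne \cite{bv} classified the cluster-tilted algebras of type $A_n$. One exchanges a single projective module through an approximation, recognises the endomorphism ring of the resulting tilting object as another member of the family, and keeps track of what is preserved. In their case the Cartan determinant then separates the classes. The Cartan matrix does not see our scalars, so we use mutation for this half of the problem as well. Here \emph{every} tilting complex is reached by mutation, up to shift. Hence exact formulas for the effect of mutation on the scalars reduce the problem to an isomorphism problem, which we then solve.

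The paper is organised as follows. Section \ref{prelsec} recalls mutation, and Section \ref{relsec} gives the relations. We determine the mutation classes in Section \ref{mutsec} and the isomorphisms in Section \ref{isosec}. The theorem is proved in Section \ref{mainsec}.

That the tilting complexes over Erdmann's algebras are connected by mutation was shown by Eisele, Janssens and Raedschelders \cite{ejr}, and the use of central elements in Corollary \ref{class} is their idea. Two-term tilting complexes are also the main tool in \cite{ho}. The algebras $\Pi$ of Section \ref{mutsec} arise as stable endomorphism rings over hypersurface singularities, where mutation is known to permute the factors of the equation \cite{bikr,iw}. August \cite{au} determined the derived equivalence classes of such rings over $\mathbb{C}$, and we claim no novelty for (5) in that case. We do not treat stable equivalence, nor the question of which scalars occur for blocks.

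\section{Preliminaries}\label{prelsec}

Throughout, $K$ is an algebraically closed field of characteristic $p$, and all equivalences are $K$-linear. Paths are composed from left to right, and modules are right modules. For a basic algebra $A$ we put $P_i=e_iA$, and we identify $\Hom_A(P_j,P_i)$ with $e_iAe_j$ by left multiplication. We call $e_iAe_i$ the \emph{corner} at $i$. After composing with an inner automorphism, an isomorphism of basic algebras permutes the $e_i$.

Let $A$ be basic and symmetric, and let $\varphi\colon P_i\to B$ be a minimal left $\add(\bigoplus_{j\neq i}P_j)$-approximation. Let $V=(P_i\xrightarrow{\varphi}B)$, with $B$ in degree $0$. Then $T=V\oplus\bigoplus_{j\neq i}P_j$ is a tilting complex, see \cite{ai}. The algebra $\mu_i(A)=\End(T)$ is the \emph{mutation} of $A$ at $i$. It is derived equivalent to $A$ \cite{ri1}, hence symmetric \cite{ri2}. Its Cartan matrix is the matrix of the Euler form of $A$ on the classes $[V]=[B]-[P_i]$ and $[P_j]$, $j\neq i$. The \emph{mutation class} of $A$ consists of the algebras obtained from $A$ by finitely many mutations.

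We write an endomorphism of $V$ as a pair $(f,F)$ with $F\varphi=\varphi f$. The null-homotopic ones are the pairs $(h\varphi,\varphi h)$ with $h\colon B\to P_i$. So if $t$ is a symmetrising form on $A$, then
\begin{equation}\label{trace}
t(\tr F)\neq t(f)\ \Longrightarrow\ (f,F)\text{ is not null-homotopic.}
\end{equation}

A \emph{brick} is a finite-dimensional module with endomorphism ring $K$. The following is a combination of known results.

\begin{prop}\label{conn}
Suppose that each algebra in the mutation class of $A$ has only finitely many bricks. Then every basic algebra derived equivalent to $A$ lies in the mutation class of $A$.
\end{prop}

\begin{proof}
An algebra with finitely many bricks has finitely many basic two-term silting complexes \cite{dij,air}. Over a symmetric algebra, silting and tilting complexes coincide. By \cite[Theorem 1.2]{am}, the hypothesis therefore implies that for each $r$ there are only finitely many basic tilting complexes over $A$ concentrated in degrees $-r,\dots,0$. By \cite[Theorem 3.5]{aih}, each of them is obtained from $A$ by iterated left mutation. Now apply \cite{ri1}.
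\end{proof}

We also use that derived equivalent local algebras are isomorphic, see \cite{rz}.

\section{Relations}\label{relsec}

In this section we place Holm's normal forms in slightly larger families, and record the obvious isomorphisms.

For $k\geq 2$, let $L_k(a,b;c,d)$ be the algebra with generators $X,Y$ and relations
\begin{gather*}
X^2=aw+c\omega,\qquad Y^2=bv+d\omega,\qquad (XY)^k=(YX)^k,\\
X^2Y=YX^2=XY^2=Y^2X=0,
\end{gather*}
where
$$v=(XY)^{k-1}X,\qquad w=(YX)^{k-1}Y,\qquad \omega=(XY)^k.$$
It is symmetric of dimension $4k$, with a basis consisting of $\omega$ and the alternating words of length less than $2k$, see \cite{er}. Apart from $X\cdot X$ and $Y\cdot Y$, a product of two such words is zero unless it is alternating of length at most $2k$. The local normal forms are
$$SD(1A)^k(c,d)=L_k(1,0;c,d),\qquad Q(1A)^k(c,d)=L_k(1,1;c,d),$$
with $c=d=0$ if $p\neq 2$.

Next consider the quiver
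$$\xymatrix{0\ar@(ul,dl)_{\alpha}\ar@<.5ex>[r]^{\beta}&1\ar@<.5ex>[l]^{\gamma}\ar@(ur,dr)^{\eta}}$$
Put $X=\alpha$, $Y=\beta\gamma$ and $z=\gamma\alpha\beta$, and define $v$ and $w$ as above. Let $\Lambda(k,s;a,b,c)$ be given by the relations
\begin{equation}\label{rel}
\begin{gathered}
\alpha^2=aw+c(XY)^k,\qquad \beta\eta=bv\beta,\qquad \eta\gamma=b\gamma v,\qquad \gamma\beta=b\eta^{s-1},\\
(XY)^k=(YX)^k,\qquad z^k=\eta^s,\qquad \alpha^2\beta=\gamma\alpha^2=0.
\end{gathered}
\end{equation}
We always assume that $k,s\geq 1$ and $k+s\geq 3$. If $b\neq 0$, we also assume that $s\geq 2$ and $k+s\geq 4$, and that $ab^3\neq 1$ when $(k,s)=(1,3)$. The normal forms with two simple modules are
\begin{gather*}
SD(2B)_1^{k,s}(c)=\Lambda(k,s;1,0,c),\qquad SD(2B)_2^{k,s}(c)=\Lambda(k,s;0,1,c),\\
Q(2B)_1^{k,s}(a,c)=\Lambda(k,s;a,1,c)\quad(a\neq 0).
\end{gather*}
We call $\Lambda(k,s;a,b,c)$ \emph{special} if $k=1$ and $b\neq 0$, and \emph{ordinary} otherwise.

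Put $\omega_0=(XY)^k$ and $\omega_1=z^k$. Let $\delta=b^2$ if $s=2$, and $\delta=0$ otherwise. The relations imply
\begin{equation}\label{rules}
\begin{gathered}
\alpha\beta\eta=\eta\gamma\alpha=\beta\eta^2=\eta^2\gamma=\alpha\beta\gamma\beta=\gamma\beta\gamma\alpha=0,\\
\beta\gamma\beta=\delta v\beta,\qquad \gamma\beta\gamma=\delta\gamma v,
\end{gathered}
\end{equation}
and that $\omega_0$ and $\omega_1$ are annihilated by all arrows. Hence $\Lambda=\Lambda(k,s;a,b,c)$ is spanned by $\omega_0$, $\omega_1$ and the proper initial subpaths of $(XY)^k$, $(YX)^k$, $z^k$ and $\eta^s$. These elements form a basis. For the normal forms this is in \cite{er,hz,z}. In general, \eqref{rel} and \eqref{rules} prescribe a right action of the arrows on the vector space with this basis, and one checks that the relations act as zero.

Let $t$ be the linear form which is $1$ on $\omega_0,\omega_1$ and $0$ on the other basis elements. It is $1$ on a product of two basis paths which concatenate to one of the four cycles above. It is $0$ on all other such products, except that $t(X^2)=c$ and $t(Y^2)=\delta$. So $t$ is a symmetrising form, and the socle of $\Lambda$ is spanned by $\omega_0$ and $\omega_1$. The Cartan matrix is
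$$\begin{pmatrix}4k&2k\\2k&k+s\end{pmatrix}.$$
Write $R_i=e_i\Lambda e_i$. We have $e_0\Lambda e_1=R_0\beta$ and $e_1\Lambda e_0=\gamma R_0$. The corner $R_1$ is commutative, generated by $\eta$ and $z$, with $\eta z=0$. The corner $R_0$ is commutative if $k=1$, and equals $L_k(a,0;c,\delta)$ if $k\geq 2$.

Let $\lambda,\nu,\theta\in K^*$ satisfy $\theta^s=(\lambda\nu)^k$, and call this common value $\mu$. The generators $\lambda\alpha,\beta,\nu\gamma,\theta\eta$ satisfy \eqref{rel} with the scalars
\begin{equation}\label{scale}
(a',b',c')=\mu^{-1}(\lambda^3a,\ \nu\theta b,\ \lambda^2c).
\end{equation}
Triples related in this way will be called \emph{similar}. They define isomorphic algebras. If $ab\neq 0$ and $(k,s)\neq(1,3)$, then $N>0$, and we put
$$I=\frac{c^N}{a^Mb^{\ell}},\qquad\text{where }\ell=\frac{ks}{\gcd(k,s)}.$$

\begin{lem}\label{similar}
Fix $k$ and $s$.
\begin{enumerate}
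\item[(a)] Triples with $ab=0$ are similar if and only if they have the same zero entries.
\item[(b)] If $(k,s)\neq(1,3)$, triples with $ab\neq 0$ are similar if and only if they have the same value of $I$.
\item[(c)] If $(k,s)=(1,3)$ and $b\neq 0$, then $(a,b,c)$ is similar to $(ab^3,1,c')$ for some $c'$, and $(a,1,c)$ is similar to $(a,1,c/\theta)$ for all $\theta\in K^*$.
\end{enumerate}
\end{lem}

\begin{proof}
As monomials in $\lambda,\nu,\theta$, the constraint and the three factors in \eqref{scale} have the exponent vectors
$$(-k,-k,s),\qquad (3,0,-s),\qquad (0,1,1-s),\qquad (2,0,-s).$$
Omitting the vector for $a$, $b$ or $c$ leaves a determinant which is, up to sign, $3ks-2k-2s$, $ks$ or $4ks-3k-3s$, respectively. The first is non-zero whenever $b\neq 0$ is allowed. An integer matrix with non-zero determinant defines a surjection $(K^*)^3\to(K^*)^3$. This proves (a), and shows that in (b) we can arrange $a=b=1$.

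We have $(\nu\theta/\mu)^\ell=\lambda^{-\ell}\mu^{M-N}$ and $3M-\ell=2N$, so $I$ is invariant. Conversely, let $\lambda^N=1$. This is exactly the condition for the equations $\theta^k=\lambda^{4k-3}$ and $\theta^s=\lambda^3$ to have a common solution. With $\nu=\lambda^3/\theta$, formula \eqref{scale} takes $(1,1,c)$ to $(1,1,c/\lambda)$. This proves (b).

For (c), use $(\lambda,\nu,\theta)=(b,1/b,1)$ and $(\lambda,\nu,\theta)=(\theta,\theta^2,\theta)$.
\end{proof}

\begin{lem}\label{remove}
We have $\Lambda(k,s;a,b,c)\simeq\Lambda(k,s;a,b,0)$ if $p\neq 2$. If $p=2$, $k=1$ and $s$ is even, then all the algebras $\Lambda(1,s;a,b,c)$ with $ab\neq 0$ are isomorphic.
\end{lem}

\begin{proof}
By \eqref{rules} we have $w\beta=\gamma w=0$, so $w^2=0$. If $p\neq 2$, put $\alpha'=\alpha-\frac c2w$. Then $\alpha'\beta=\alpha\beta$, $\gamma\alpha'=\gamma\alpha$ and $\alpha'^2=aw$, which gives the first claim.

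For the second claim we may assume $a=b=1$. Put $\gamma'=\gamma+c\gamma\alpha$ and $\eta'=\eta+c\eta^2$. Then $\alpha^2=\beta\gamma'$. Since $s-1$ is odd, $\gamma'\beta=\eta^{s-1}+c\eta^s=\eta'^{\,s-1}$. Both sides of each of the other relations are unchanged. So $\alpha,\beta,\gamma',\eta'$ satisfy \eqref{rel} with the scalars $(1,1,0)$.
\end{proof}

The last normal form with a scalar is $Q(3A)_1^{2,2}(d)$, where $d\neq 0,1$. It is the symmetric algebra with quiver
$$\xymatrix{1\ar@<.5ex>[r]^{\beta_1}&2\ar@<.5ex>[l]^{\gamma_1}\ar@<.5ex>[r]^{\beta_2}&3\ar@<.5ex>[l]^{\gamma_2}}$$
and, writing $x_2=\gamma_1\beta_1$ and $y_2=\beta_2\gamma_2$, relations
\begin{gather*}
\beta_1(x_2-y_2)=(x_2-y_2)\gamma_1=\gamma_2(x_2-dy_2)=(x_2-dy_2)\beta_2=0,\\
\beta_1y_2\beta_2=\gamma_2x_2\gamma_1=0.
\end{gather*}

\section{The mutation classes}\label{mutsec}

We begin with the ordinary algebras. Primed letters such as $v'$, $w'$, $z'$ denote the usual expressions in the primed generators.

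\begin{prop}\label{ordmut}
Let $\Lambda=\Lambda(k,s;a,b,c)$ be ordinary, and let $\varepsilon^s=-1$. Then
$$\mu_0(\Lambda)\simeq\Lambda(s,k;-a,-b,-c),\qquad \mu_1(\Lambda)\simeq\Lambda(k,s;a,\varepsilon b,c).$$
Both algebras are ordinary. If $p=2$, we can take $\varepsilon=1$, so the scalars do not change.
\end{prop}

\begin{proof}
In each case we give morphisms $\alpha',\beta',\gamma',\eta'$ which satisfy the required relations, with $\omega_0'\neq 0$ and $\omega_1'\neq 0$. The resulting homomorphism is then injective on the socle, hence injective. The classes of the new summands will be $2[P_1]-[P_0]$ and $[P_0]-[P_1]$. The Euler form then shows that the Cartan matrices agree, so the homomorphism is bijective.

If $b\neq 0$, then $k,s\geq 2$. In that case
$$Xv=vX=v^2=0,\qquad \eta^{s-1}z^{k-1}=0,$$
and we use these equations without comment in terms containing $b$ or $\delta$.

\emph{Mutation at $0$.} The space $e_1\Lambda e_0$ has the basis $z^j\gamma$, $z^j\gamma\alpha$ with $0\leq j<k$. It is minimally generated over $R_1$ by $\gamma$ and $\gamma\alpha$. So
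$$V=(P_0\xrightarrow{\varphi}P_1^2),\qquad \varphi=\begin{pmatrix}\gamma\\ \gamma\alpha\end{pmatrix}.$$
Let $E_{ij}$ denote the matrix units. Define
\begin{align*}
\alpha'&=(\alpha,E_{12})\colon V\to V,&\beta'&=\tbinom01\colon P_1\to V,\\
\gamma'&=(\eta\ \ {-b}z^{k-1})\colon V\to P_1,&\eta'&=z\colon P_1\to P_1.
\end{align*}
These are chain maps because $\gamma\alpha^2=0$ and $\eta\gamma=bz^{k-1}\gamma\alpha$. We find $z'=\gamma'\alpha'\beta'=\eta$, and so
$$z'^s=\eta'^{\,k}=\omega_1\neq 0,\qquad \gamma'\beta'=-b\eta'^{\,k-1},\qquad \alpha'^2\beta'=0,\qquad \gamma'\alpha'^2=0.$$
Moreover,
$$\eta'\gamma'=(0\ \ {-b}\omega_1)=-bz'^{\,s-1}\gamma'\alpha',\qquad
\beta'\eta'+b\alpha'\beta'z'^{\,s-1}=\binom{b\eta^{s-1}}{z}=\varphi\beta,$$
and the last map is null-homotopic.

It remains to check the relations in $\End(V)$. We have
$$w'=\beta'z'^{\,s-1}\gamma'=(0,\omega_1E_{21}),\qquad \alpha'w'=(0,\omega_1E_{11}),\qquad w'\alpha'=(0,\omega_1E_{22}).$$
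Put $u=\beta z^{k-1}$, so that $u\gamma=w$, $\gamma u=0$ and $\gamma\alpha u=\omega_1$. The homotopies $(u\ \ 0)$, $(\alpha u\ \ 0)$ and $(0\ \ u)$ show that
$$(w,\omega_1E_{21}),\qquad (\omega_0,\omega_1E_{11}),\qquad (\omega_0,\omega_1E_{22})$$
are null-homotopic. Therefore $w'=-(w,0)$ and $\alpha'w'=w'\alpha'=-(\omega_0,0)$. The latter element is $\omega_0'$, and it is non-zero by \eqref{trace}. Finally,
$$\alpha'^2=(aw+c\omega_0,0)=-aw'-c\omega_0'.$$

\emph{Mutation at $1$.} Here $V=(P_1\xrightarrow{\beta}P_0)$. Put $\tilde Y=Y-\delta v$, so that $\tilde Y\beta=0$ by \eqref{rules}. Define
\begin{align*}
\alpha'&=\alpha\colon P_0\to P_0,&\beta'&=\tilde Y\colon V\to P_0,\\
\gamma'&=e_0\colon P_0\to V,&\eta_0&=(\eta,bv)\colon V\to V.
\end{align*}
Then $\beta'\gamma'=\tilde Y$, $X\tilde Y=XY$ and $\tilde YX=YX$. Hence $v'=v$, $w'=w$ and $\omega_0'=\omega_0$, and the two relations in $\End(P_0)$ hold with the scalars $a$ and $c$.

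We have $\alpha'^2\beta'=X^2\tilde Y=0$. The map $\gamma'\alpha'^2$ is null-homotopic, since $\alpha^2\in\beta\Lambda$. From $\tilde Yv=v\tilde Y=\omega_0$ we get $\beta'\eta_0=bv'\beta'$, and clearly $\eta_0\gamma'=b\gamma'v'$. The homotopies $\gamma$ and $\gamma v$ show that $(b\eta^{s-1},Y)$ and $(\omega_1,\omega_0)$ are null-homotopic. Thus
\begin{gather*}
\gamma'\beta'=(0,\tilde Y)=-(b\eta^{s-1},\delta v)=-b\eta_0^{s-1},\\
z'^k=(0,\omega_0)=-(\omega_1,0)=-\eta_0^s.
\end{gather*}
The last element is non-zero by \eqref{trace}. With $\eta'=\varepsilon\eta_0$ we obtain all the relations of $\Lambda(k,s;a,\varepsilon b,c)$.
\end{proof}

The special algebras are not closed under mutation. We treat them together with $Q(3A)_1^{2,2}(d)$, as members of a larger family.

Let $S=K[[x,y]]$, with maximal ideal $\m$. Let $n\geq 2$, and let $f_1,\dots,f_{n+1}\in\m$ be pairwise coprime. Take the quiver with vertices $1,\dots,n$ and arrows $\beta_i\colon i\to i+1$ and $\gamma_i\colon i+1\to i$. Define $\Pi=\Pi(f_1,\dots,f_{n+1})$ as its path algebra over $S$ modulo the relations
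$$\beta_i\gamma_i=f_{i+1}e_i,\qquad \gamma_i\beta_i=f_{i+1}e_{i+1}\qquad(0\leq i\leq n).$$
Here $e_0$, $e_{n+1}$ and the arrows with index $0$ or $n$ are read as zero. So the relations include $f_1e_1=0$ and $f_{n+1}e_n=0$.

Without these two relations, the shortest paths would form an $S$-basis. It follows that, for $i\leq j$,
\begin{equation}\label{corners}
e_i\Pi e_j\simeq e_j\Pi e_i\simeq S/(f_1\cdots f_i,\ f_{j+1}\cdots f_{n+1}),
\end{equation}
generated by the shortest path. Up to isomorphism, $\Pi$ does not change if we multiply the $f_i$ by units, apply an automorphism of $S$, or reverse the order of the $f_i$.

\beg{lem}\label{pimut}
If $\Pi$ is symmetric, then $\mu_i(\Pi)$ is obtained from $\Pi$ by interchanging $f_i$ and $f_{i+1}$.
\end{lem}

\begin{proof}
We have $V=(P_i\xrightarrow{\varphi}P_{i-1}\oplus P_{i+1})$ with $\varphi=\binom{\beta_{i-1}}{\gamma_i}$. Keep the arrows not adjacent to $i$, and put
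$$\beta_{i-1}'=(f_{i+1}\ \ {-\beta_{i-1}\beta_i}),\quad \gamma_{i-1}'=\tbinom10,\quad
\beta_i'=\tbinom01,\quad \gamma_i'=(-\gamma_i\gamma_{i-1}\ \ f_i).$$
Then $\beta_{i-1}'\gamma_{i-1}'=f_{i+1}e_{i-1}$ and $\gamma_i'\beta_i'=f_ie_{i+1}$. The homotopies $(0\ \ \beta_i)$ and $(\gamma_{i-1}\ \ 0)$ give $\gamma_{i-1}'\beta_{i-1}'=f_{i+1}\id_V$ and $\beta_i'\gamma_i'=f_i\id_V$. So there is a homomorphism of $S$-algebras $\Pi'\to\mu_i(\Pi)$, where $\Pi'$ is defined by the permuted sequence.

We show that it is surjective. The image contains $\beta_{i-1}\beta_i=-\beta_{i-1}'\beta_i'$ and $\gamma_i\gamma_{i-1}=-\gamma_i'\gamma_{i-1}'$. Hence it contains all maps between the $P_j$ with $j\neq i$, and all maps from these to $V$.

Let $j<i$. In terms of \eqref{corners}, a map $V\to P_j$ is a row $(r\ \ r')$ with $r+f_{i+1}r'\in(f_1\cdots f_j,\ f_{i+1}\cdots f_{n+1})$. Changing the representatives $r,r'\in S$, we can arrange $r=-f_{i+1}r'$. So the map factors through $\beta_{i-1}'$. The case $j>i$ is symmetric.

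An endomorphism of $V$ differs from an element of $S\id_V$ by a pair $(0,F)$, and such a pair factors through $P_{i-1}\oplus P_{i+1}$. This proves surjectivity.

To compare dimensions, let $m_{qr}=\dim S/(f_q,f_r)$ for $q\neq r$. Define a symmetric form on $\mathbb{Z}^{n+1}$ by $\langle\epsilon_q,\epsilon_r\rangle=-m_{qr}$ and $\langle\epsilon_q,\epsilon_q\rangle=\sum_{r\neq q}m_{qr}$. Its radical contains $\epsilon_1+\dots+\epsilon_{n+1}$. By \eqref{corners} and the additivity of intersection numbers, it gives the Euler form of $\Pi$ if we put $[P_j]=\epsilon_1+\dots+\epsilon_j$. Now $[V]=\epsilon_1+\dots+\epsilon_{i-1}+\epsilon_{i+1}$, so $\mu_i(\Pi)$ and $\Pi'$ have the same Cartan matrix.
\end{proof}

For $s\geq 3$ and $g\in K[[x]]$ such that $1-gx^{s-3}$ is a unit, put
$$\Pi_s(g)=\Pi(f_1,f_2,f_3),\qquad f_1=x^2-gy,\quad f_2=y,\quad f_3=y-x^{s-1}.$$
The intersection numbers are $m_{12}=m_{13}=2$ and $m_{23}=s-1$.

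\begin{lem}\label{identify}
With this notation the following hold.
\begin{enumerate}
\item[(a)] If $g\equiv a+cx \pmod{x^2}$, then $\Pi_s(g)\simeq\Lambda(1,s;a,1,c)$.
\item[(b)] $\Pi(f_1,f_3,f_2)\simeq\Pi_s(g^*)$, where $g^*=g/(gx^{s-3}-1)$.
\item[(c)] If $s=3$ and $g(0)\neq 0$, then there is an isomorphism $\Pi_3(g)\simeq\Pi_3(1/g)$ exchanging the vertices. The algebras obtained by permuting $f_1,f_2,f_3$ are the $\Pi_3(\tau(g))$ with $\tau\in\Sigma$.
\item[(d)] $Q(3A)_1^{2,2}(d)\simeq\Pi(x-y,\,x,\,y,\,x-dy)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In $\Lambda(1,s;a,1,c)$, the elements $x=\alpha+\eta$ and $y=\beta\gamma+\gamma\beta$ are central, and the relations of $\Pi_s(g)$ hold. Conversely, $(f_1,f_3)=(x^2,y)$, so $x^2$ annihilates both arrows of $\Pi_s(g)$. It follows that $\alpha=xe_1$, $\eta=xe_2$, $\beta=\beta_1$, $\gamma=\gamma_1$ satisfy \eqref{rel}. The two homomorphisms are mutually inverse.

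(b) Put $y^*=x^{s-1}-y$. Up to units, $f_1,f_3,f_2$ are $x^2-g^*y^*$, $y^*$, $y^*-x^{s-1}$.

(c) Put $y'=gy$. Up to units, $f_3,f_2,f_1$ are $x^2-y'/g$, $y'$, $y'-x^2$. This transposition and the one in (b) generate all permutations.

(d) The elements $x=\beta_1\gamma_1+x_2+d\gamma_2\beta_2$ and $y=\beta_1\gamma_1+y_2+\gamma_2\beta_2$ are central in $Q(3A)_1^{2,2}(d)$, and the relations of $\Pi$ hold. The converse follows from \eqref{corners}.
\end{proof}

We can now list the derived equivalence classes.

\begin{cor}\label{class}
A basic algebra derived equivalent to an ordinary algebra is obtained from it by the operations in Proposition \ref{ordmut}. If $\Pi(f_1,\dots,f_{n+1})$ is symmetric, the basic algebras derived equivalent to it are those obtained by permuting the $f_i$.
\end{cor}

\begin{proof}
By Proposition \ref{conn}, it suffices to show that all these algebras have finitely many bricks. A central element of the radical acts as zero on a brick. So the bricks of $\Pi$ are modules over $\Pi/\m\Pi$. This is a string algebra with finitely many strings, and so it is representation-finite \cite{br}.

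In an ordinary algebra, $\eta+bv$ and $XY+YX+z$ are central by \eqref{rules}. So $\eta$, $z$, $\gamma\beta$ and $XY+YX$ annihilate every brick. Modulo these elements $XY$ is central, and modulo $XY$ as well, $Y$ is central. Hence every brick is a module over the string algebra with arrows $\alpha,\beta,\gamma$ and relations $\alpha^2=\beta\gamma=\gamma\beta=\gamma\alpha\beta=0$. A string for this algebra can meet the vertex $1$ only at its ends, so it has length at most three. This algebra is therefore representation-finite too.
\end{proof}

\section{Isomorphisms}\label{isosec}

In this section we show that an isomorphism changes the scalars only by rescaling, apart from the cases in Lemma \ref{remove}. As in \cite{hz}, we use that for $p=2$ squaring induces an additive map on $A/[A,A]$.

\begin{lem}\label{local}
Let $X',Y'$ be generators of $L=L_k(a,b;c,d)$ which satisfy the relations of $L_k(a',b';c',d')$, and let $J$ be the radical of $L$. After possibly interchanging $(X',a',c')$ with $(Y',b',d')$, there are $\lambda,\nu\in K^*$ with $X'\equiv\lambda X$ and $Y'\equiv\nu Y$ modulo $J^2$. With $\mu=(\lambda\nu)^k$ we have
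$$a'=\lambda^3a/\mu,\qquad b'=\nu^3b/\mu.$$
If $p=2$, then also
$$c'=\lambda^2c/\mu,\qquad d'=\nu^2d/\mu.$$
\end{lem}

\begin{proof}
The ideal $J^i$ is spanned by the alternating words of length at least $i$. It contains $X^2$, $Y^2$, $X'^2$ and $Y'^2$ for $i=3$, while $XY+YX\notin J^3$. Hence the linear part of each of $X'$, $Y'$ is a multiple of $X$ or of $Y$. This gives the first statement. It follows that $\omega'=\mu\omega$, and that $w'\equiv(\mu/\lambda)w$ modulo $K\omega$.

Modulo $K\omega$, write
$$X'\equiv\sum_{i=0}^{k-1}\bigl(A_i(XY)^iX+B_i(YX)^iY\bigr)+\sum_{i=1}^{k-1}\bigl(C_i(XY)^i+D_i(YX)^i\bigr),$$
where $A_0=\lambda$ and $B_0=0$. For $1\leq j<k$, the coefficient of $(XY)^jX$ in $X'^2$ is
$$\sum_{i=1}^{j}A_{j-i}(C_i+D_i).$$
It vanishes, because $X'^2=a'w'+c'\omega'$ lies in $Kw+K\omega$. By induction, $C_i+D_i=0$ for all $i$. The coefficient of $w$ in $X'^2$ is therefore
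$$\lambda^2a+\sum_{i=1}^{k-1}B_{k-1-i}(C_i+D_i)=\lambda^2a.$$
Hence $a'\mu/\lambda=\lambda^2a$.

Now let $p=2$, and work modulo $[L,L]$. We have $(XY)^i\equiv(YX)^i$. An alternating word of odd length at least three is congruent to zero: rotate it, and use $X^2Y=Y^2X=0$. The same applies to such words in $X',Y'$. Since $C_i+D_i=0$, we get $X'\in\lambda X+K\omega+[L,L]$. Squaring gives
$$c'\mu\omega\equiv X'^2\equiv\lambda^2X^2\equiv\lambda^2c\omega.$$
A symmetrising form does not vanish on $\omega$, so $\omega\notin[L,L]$. Thus $c'=\lambda^2c/\mu$. The formulas for $b'$ and $d'$ follow by symmetry.
\end{proof}

\begin{lem}\label{ordiso}
Suppose that $\Lambda(k',s';a',b',c')\simeq\Lambda(k,s;a,b,c)$ with $k\geq 2$. Then $(k',s')=(k,s)$, and \eqref{scale} holds for $a'$ and $b'$ with suitable $\lambda,\nu,\theta$. If $p=2$, it holds for $c'$ as well.
\end{lem}

\begin{proof}
The corner $R_0$ is the only non-commutative one. So the isomorphism preserves the vertices, and the Cartan matrix gives $(k',s')=(k,s)$. We regard $\alpha',\beta',\gamma',\eta'$ as elements of $\Lambda=\Lambda(k,s;a,b,c)$, and write $J$ for the radical of $R_0$.

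We have $\beta'=u\beta$ and $\gamma'=\gamma u'$ with units $u,u'\in R_0$. Let $\nu$ be the constant term of $uu'$. Then $Y'=uYu'\equiv\nu Y$ modulo $J^2$. So Lemma \ref{local} applies to $R_0$ without interchanging the generators. It gives $\lambda$, the formula for $a'$, and for $p=2$ the formula for $c'$. Here $\mu=(\lambda\nu)^k$ and $\omega_0'=\mu\omega_0$. The element $\omega_1'$ lies in the socle, and $t(\omega_1')=t(\omega_0')$. Hence $\omega_1'=\mu\omega_1$.

By \eqref{rules}, the space $\gamma J\beta$ is spanned by $z,\dots,z^k$. It contains $z'$, and $z'^k\neq 0$, so the coefficient of $z$ in $z'$ is non-zero. Write $\eta'=P(\eta)+Q(z)$, with polynomials without constant term and $\deg Q<k$. Then $0=\eta'z'=Q(z)z'$ forces $Q=0$. Let $\theta$ be the linear coefficient of $P$. From $\eta'^{\,s}=\omega_1'$ we get $\theta^s=\mu$. Finally, since $\beta\eta^2=0$,
$$b'\mu\omega_0=\beta'\eta'\gamma'=\theta\,u\beta\eta\gamma u'=\nu\theta b\,\omega_0.$$
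This is the formula for $b'$.
\end{proof}

\begin{lem}\label{speciso}
Suppose that there is an isomorphism $\Lambda(1,s;a',1,c')\simeq\Lambda(1,s;a,1,c)$ which preserves the vertices. Then $a'=\theta^{3-s}a$ for some $\theta\in K^*$. If $p=2$, and if $s$ is odd or $a=0$, then also $c'=\theta^{2-s}c$.
\end{lem}

\begin{proof}
Here $R_1=K[\eta]/(\eta^{s+1})$. The corner $R_0$ is commutative with basis $e_0,X,Y,XY$, and $Y^2=X^2Y=0$. The annihilator of $\beta$ in $R_0$ is spanned by $Y$ and $XY$.

Write $\eta'=\theta\eta+\theta_2\eta^2+\cdots$ with $\theta\neq 0$. Write $\beta'=u\beta$ and $\gamma'=\gamma u'$ with units $u,u'$, and let $uu'\equiv\nu(e_0+\kappa X)$ modulo $YR_0$. Then
$$Y'=\nu(Y+\kappa XY),\qquad \gamma'\beta'=\nu(\eta^{s-1}+\kappa\eta^s).$$
The relation $\gamma'\beta'=\eta'^{\,s-1}$ gives $\nu=\theta^{s-1}$ and $\kappa=(s-1)\theta_2/\theta$. The relation $\alpha'\beta'=\beta'\eta'$ gives $\alpha'\beta=\theta\alpha\beta$, so $\alpha'=\theta X+rY+r'XY$ with $r,r'\in K$. The relation $\alpha'^2=a'Y'+c'\alpha'Y'$ now reads
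$$\theta^2aY+(\theta^2c+2\theta r)XY=\nu a'Y+\nu(a'\kappa+\theta c')XY.$$
The coefficient of $Y$ gives the first claim. Under the extra hypotheses $2\theta r=a'\kappa=0$, and the coefficient of $XY$ gives the second.
\end{proof}

\section{Derived equivalence}\label{mainsec}

We are ready to prove the classification. The theorem in the introduction follows by substituting the parameters of the normal forms.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] Let $p=2$. The algebras $L_k(a,b;c,d)$ and $L_{k'}(a',b';c',d')$ are derived equivalent if and only if $k=k'$ and there are $\lambda,\nu\in K^*$ such that $(a',b';c',d')$ or $(b',a';d',c')$ equals
$$(\lambda\nu)^{-k}(\lambda^3a,\nu^3b;\lambda^2c,\nu^2d).$$
\item[(b)] The algebras $\Lambda=\Lambda(k,s;a,b,c)$ and $\Lambda'=\Lambda(k',s';a',b',c')$ are derived equivalent if and only if $\{k,s\}=\{k',s'\}$, the pairs $(a,b)$ and $(a',b')$ have the same zero entries, and the following hold.
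\begin{enumerate}
\item[(i)] If $p=2$, and if $ab=0$ or $(k,s)=(1,3)$, then $c$ and $c'$ are both zero or both non-zero.
\item[(ii)] If $p=2$ and $ab\neq 0$, and if $k\geq 2$ or $s\geq 5$ is odd, then $I=I'$.
\item[(iii)] If $ab\neq 0$ and $(k,s)=(1,3)$, then $a'b'^3\in\Sigma(ab^3)$.
\end{enumerate}
\item[(c)] The algebras $Q(3A)_1^{2,2}(d)$ and $Q(3A)_1^{2,2}(d')$ are derived equivalent if and only if $d'\in\Sigma d$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The algebras are local, so they are derived equivalent only if they are isomorphic. The dimension determines $k$, and Lemma \ref{local} shows that the condition is necessary. It is sufficient because we can rescale and interchange the generators.

(b) Note first that $I$ is symmetric in $k$ and $s$. So the conditions are not affected by similarity or by the operations in Proposition \ref{ordmut}.

Suppose that the conditions hold. If $(k',s')\neq(k,s)$, then $\Lambda$ is ordinary, and we replace it by $\mu_0(\Lambda)$. So assume $(k',s')=(k,s)$. Unless we are in case (iii), Lemmas \ref{similar} and \ref{remove} give $\Lambda\simeq\Lambda'$.

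In case (iii) we may take $b=b'=1$ and $a'=\tau(a)$ with $\tau\in\Sigma$. We have
\begin{equation}\label{tau}
\tau(a+cx)\equiv\tau(a)+\dot\tau(a)cx\pmod{x^2},
\end{equation}
where the derivative $\dot\tau(a)$ is non-zero. By Lemmas \ref{pimut} and \ref{identify}, $\Lambda$ is derived equivalent to $\Lambda(1,3;a',1,\dot\tau(a)c)$. This algebra is isomorphic to $\Lambda'$ by Lemmas \ref{similar}(c) and \ref{remove}.

Conversely, suppose that $\Lambda$ and $\Lambda'$ are derived equivalent. In an ordinary algebra, $e_1\Lambda e_0$ is not cyclic over $R_1$. In a special algebra, each $e_i\Lambda e_j$ is cyclic over both corners, by \eqref{corners}. So by Corollary \ref{class}, the two algebras are both ordinary or both special.

\emph{The ordinary case.} Mutating if necessary, we may assume $k'\geq 2$. By Corollary \ref{class}, $\Lambda'$ is isomorphic to an algebra obtained from $\Lambda$ by the operations in Proposition \ref{ordmut}. Lemma \ref{ordiso} and the invariance of $I$ now give all the conditions.

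\emph{The special case.} We may assume $b=b'=1$. Then $\Lambda=\Pi_s(g)=\Pi(f_1,f_2,f_3)$ with $g=a+cx$. By Corollary \ref{class}, $\Lambda'$ is isomorphic to one of
$$\Pi_s(g),\qquad \Pi_s(g^*),\qquad \Pi(f_2,f_1,f_3).$$
By \eqref{corners}, the Cartan matrix of each of these determines the multiset $\{2,2,s-1\}$ of intersection numbers. Hence $s'=s$. We will use that the corner $R_1$ of a special algebra is uniserial, while $R_0$ is uniserial if and only if $a\neq 0$.

Suppose that $s=3$ and $a\neq 0$. By Lemma \ref{identify}(c), we have $\Lambda'\simeq\Pi_3(\tau(g))$ for some $\tau\in\Sigma$. Both corners of this algebra are uniserial, so $a'\neq 0$. Replacing $\tau$ by $1/\tau$ if necessary, we may assume that the isomorphism preserves the vertices. Lemma \ref{speciso} and \eqref{tau} now give (i) and (iii).

By the symmetry between $\Lambda$ and $\Lambda'$, we are left with the cases $s>3$, and $s=3$ with $a=a'=0$. Here $\Lambda'$ is not isomorphic to $\Pi(f_2,f_1,f_3)$. Indeed, for $s>3$ the off-diagonal Cartan number of the latter algebra is $s-1\neq 2$, and for $s=3$ both its corners are uniserial. So $\Lambda'$ is isomorphic to $\Pi_s(g)$ or $\Pi_s(g^*)$. The isomorphism preserves the vertices, since the two corners of $\Lambda'$ are not isomorphic.

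Now $g^*(0)=0$ if and only if $a=0$. Also, $g^*\equiv -g\pmod{x^2}$ if $a=0$ or $s\geq 5$. By Lemma \ref{speciso}, $a'=0$ if and only if $a=0$, and (i) holds. So does (ii), because $I=c^{s-3}/a^{s-2}$ is unchanged by $(a,c)\mapsto(\theta^{3-s}a,\theta^{2-s}c)$.

(c) By Lemma \ref{identify}(d), the algebra $Q(3A)_1^{2,2}(d)$ is $\Pi(f_1,\dots,f_4)$, where the $f_i$ are linear forms with cross-ratio $d$. Permuting the $f_i$ replaces $d$ by the elements of $\Sigma d$. In view of Corollary \ref{class}, it remains to show that the isomorphism class of such an algebra $\Pi$ determines the four lines $Kf_i$, up to order and a linear change of coordinates.

The corner $R=e_2\Pi e_2=S/(f_1f_2,f_3f_4)$ is the only one of dimension four. By \eqref{corners}, the ideals $e_2\Pi e_1\Pi e_2$ and $e_2\Pi e_3\Pi e_2$ of $R$ are generated by $f_2$ and $f_3$. The annihilators of $e_2\Pi e_1$ and $e_2\Pi e_3$ in $R$ are generated by $f_1$ and $f_4$. The images of these four ideals in the cotangent space $\m/\m^2$ of $R$ are the four lines. This finishes the proof.
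\end{proof}

\end{document}
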